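\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Hom}{\mathrm{Hom}(G,\mathbb Z_2)}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Realizing colored regular graphs by folding]
 {Realizing $(\mathbb Z_2)^{k}$-colored regular graphs by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S17; Secondary 57R85, 57Q15, 05C15}
\keywords{Colored regular graph, moment graph, realization problem}
\begin{abstract}
Bao and L\"u proved that a regular graph with a good $(\mathbb
Z_2)^{n+1}$-coloring is the moment graph of a closed
$(n+1)$-manifold, provided that it admits an $n$-skeletal expansion.
We give a short proof, which starts with one ball for each vertex and
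glues the boundary to itself until none is left. The expansion is
never used. The argument therefore also proves the realization
conjecture of Bao and L\"u, and a more general conjecture of L\"u.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Goresky, Kottwitz and MacPherson \cite{GKM}, torus
actions with isolated fixed points have been studied through labeled
graphs. Such graphs are also attached to actions of $G=(\mathbb
Z_2)^k$ (see \cite{BGH}, \cite{L}), and we begin by recalling how.

Let $X$ be a closed smooth $(n+1)$-manifold with an effective smooth
$G$-action whose fixed point set $X^G$ is finite. The tangent
representation at $v\in X^G$ is a sum of $n+1$ lines, on each of
which $g\in G$ acts as $(-1)^{\rho(g)}$ for some nonzero
\emph{weight} $\rho\in\Hom$. Assume that the weights at each fixed
point are distinct, as they must be when $k=n+1$. For a weight $\rho$
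at $v$, the component of $X^{\ker\rho}$ through $v$ is then a circle,
and it contains exactly one other fixed point $w$. We record this
circle as an edge of color $\rho$ between $v$ and $w$. The resulting
colored graph on $X^G$ is the \emph{moment graph} of $X$. Components
of $X^{\ker\rho}$ that miss $X^G$ are not recorded.

\emph{Which colored graphs are moment graphs?} For $k=n+1$, Bao and
L\"u \cite{BL} observed that the coloring must satisfy a local
condition, which they called being ``good''. Their realization
theorem says that this suffices if the graph admits an $n$-skeletal
expansion, a cell complex $M$ prescribed by the colors. To prove it,
they analyze the subgraphs that index the cells and deduce that $M$
is a manifold. They then replace $M$ by $M\#M$ if it does not bound,
choose a manifold bounded by the result, and assemble $2^{n+1}$
copies of this filling by the method of Davis and Januszkiewicz
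\cite{DJ}. They conjectured that the hypothesis on the expansion can
be removed.

L\"u \cite[Section 2]{L} made the corresponding conjecture for
arbitrary $k$, assuming that the colors at each vertex are distinct.
Using the tom Dieck--Kosniowski--Stong localization theorem, he
showed that the prescribed tangent representations do occur on some
closed manifold. As pointed out in \cite{L} and \cite[Section 4]{LT},
this leaves open whether the fixed points are joined as the graph
requires. See \cite{LCLS} for recent work on realizing the tangent
representations.

Our proof repeats a single operation, which we call \emph{folding}: a
part of the boundary of a $G$-manifold is glued to itself by a free
involution. First, we take one linear ball for each vertex and fold
once, as the edges dictate. This creates the required fixed points
and circles, and leaves only orbits of four or more points in the
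boundary. Next, we fold once for each generator of $G$. This removes
the boundary and creates no fixed point. The only tools are
equivariant collars and tubular neighborhoods. Since no cell complex
appears, both conjectures follow along with the theorem.

The two steps have predecessors. The first is a mod $2$ form of the
thickening of a GKM graph due to Guillemin and Zara
\cite[Section 3.1]{GZ}, which Goertsches, Konstantis and Zoller
\cite{GKZ} carry out with handles. The second is modeled on the
theorem of Conner and Floyd \cite{CF} and Stong \cite{S} that a
closed $G$-manifold without fixed points bounds. The use of free
involutions and the induction on the rank come from that theory. What
we add is an induction that keeps the orbits large, so that the
filling has no fixed points either (Lemma~\ref{lm:closing}).

\section{Notation and main results}

Throughout, $G=(\mathbb Z_2)^k$ is written multiplicatively and
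$\Hom$ additively. The graph $\Gamma$ is finite, connected and
regular of valence $n+1$. It may have multiple edges but has no
loops. We write $E_\Gamma$ for its set of edges and $E_v$ for the set
of edges at a vertex $v$.

\begin{dfn}
A coloring $\alpha:E_\Gamma\to\Hom$ is \emph{admissible} if
\begin{enumerate}
 \item[(A1)] the colors of the edges at each vertex are nonzero,
  are distinct, and span $\Hom$;
 \item[(A2)] for each edge $e$ with ends $v,w$ there is a bijection
  $\theta:E_v\to E_w$ such that $\alpha(\theta
  f)\in\{\alpha(f),\,\alpha(f)+\alpha(e)\}$ for all $f\in E_v$.
\end{enumerate}
An admissible coloring with $k=n+1$ is called \emph{good}.
\end{dfn}

Notice that (A1) forces $\theta e=e$.

\begin{rem}
When $k=n+1$, condition (A1) says that the colors at each vertex form
a basis. Condition (A2) then says that each $f\in E_v$ has a unique
partner $f'\in E_w$ with
$\Span(\alpha(e),\alpha(f))=\Span(\alpha(e),\alpha(f'))$. So our good
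colorings are those of \cite{BL}. In the language of \cite{L},
admissible colorings give the $2$-independent abstract $1$-skeletons.
\end{rem}

\begin{thm}\label{th:main}
Suppose that $\alpha$ is an admissible coloring of $\Gamma$. Then
$(\Gamma,\alpha)$ is the moment graph of an effective smooth
$G$-action on a closed connected $(n+1)$-manifold.
\end{thm}

This is the conjecture of \cite{L}, and the case $k=n+1$ is the
conjecture of \cite[Section 2]{BL}. The theorem proved in \cite{BL}
involves the following additional notion.

\begin{dfn}
Let $\alpha$ be good and $0\leq j\leq n$. A \emph{$j$-nest} is a
maximal connected subgraph whose colors span a space of dimension
$j$. An \emph{$n$-skeletal expansion} of $(\Gamma,\alpha)$ is a space
$M$ with a finite regular cell decomposition $K$, whose cells
correspond bijectively to the nests in a way that preserves
dimensions and face relations.
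\end{dfn}

\begin{cor}[{\cite[Theorem 2.6]{BL}}]
If $\alpha$ is good and $(\Gamma,\alpha)$ has an $n$-skeletal
expansion, then $(\Gamma,\alpha)$ is the moment graph of a $(\mathbb
Z_2)^{n+1}$-action on a closed $(n+1)$-manifold.
\end{cor}

Sections 3 and 4 contain the whole proof of Theorem~\ref{th:main}.
The other two general theorems of \cite{BL} concern the expansions
themselves. We do not need them, but Section 5 records short proofs
for completeness.

\section{$(\mathbb Z_2)^k$-manifolds with boundary}

In this section and the next, manifolds and actions are smooth. We
use three standard facts about actions of finite groups (see
\cite[Chapter VI]{B} and \cite{CF}).
\begin{enumerate}
 \item The boundary of a compact manifold has an equivariant collar.
 \item In a closed manifold, the fixed point set of a subgroup is a
  closed submanifold, whose components may have different dimensions.
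 \item In a closed manifold, a closed invariant submanifold $F$ has a
  compact invariant tubular neighborhood $N$, with $F\subseteq\Int N$
  and with an equivariant projection $p:N\to F$.
\end{enumerate}
In (3), a component of codimension zero is its own tubular
neighborhood.

\begin{dfn}
Let $W$ be a compact $G$-manifold, and let $N\subseteq\partial W$ be
a compact invariant submanifold of codimension zero in $\partial W$,
possibly empty and possibly with boundary. Let $\tau$ be a smooth
involution of $N$ that commutes with $G$ and has no fixed point. The
\emph{fold} $W/\tau$ is the $G$-space obtained from $W$ by
identifying $x$ with $\tau x$ for all $x\in N$. We denote the image
of $x\in W$ by $[x]$.
\end{dfn}

The first lemma is the usual gluing with rounded corners.

\begin{lem}\label{lm:fold}
The fold $W/\tau$ is a compact $G$-manifold whose boundary is the
image of $\partial W\setminus\Int N$. It contains $W\setminus N$, and
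hence $\Int W$, as an open invariant submanifold.
\end{lem}

\begin{proof}
The relation is closed, so $W/\tau$ is compact and Hausdorff. Take an
equivariant collar $\partial W\times[0,1)$ with coordinate $t$. By
averaging, choose a $G$-invariant metric on $\partial W$ for which
$\tau$ is an isometry of $N$. After rescaling, the geodesics normal
to $\partial N$ give a neighborhood $\partial N\times(-1,1)$ in
$\partial W$ with coordinate $s$, where $s\geq0$ on $N$.

The image of $\Int N\times[0,1)$ in $W/\tau$ is
$$\big(\Int N\times(-1,1)\big)\big/\,(x,t)\sim(\tau x,-t).$$
Near $\partial N$, use the coordinate $z=\sqrt{s+it}$ in the first
quadrant, so that $N$ is given by $z\in\mathbb R$. The image of the
set $|z|<1$ is then
$$\big(\partial N\times\{z\in\mathbb C~|~|z|<1,\ \mathrm{Re}\,z\geq0\}\big)
 \big/\,(y,z)\sim(\tau y,\bar z).$$
Each of these is the quotient of a $G$-manifold by a free involution
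commuting with $G$, so it is a $G$-manifold. Together with
$W\setminus N$ they form an open cover of $W/\tau$. The smooth
structures agree, because the only change of coordinates is
$s+it=z^2$ with $z\neq0$. Finally, the boundary $\mathrm{Re}\,z=0$
corresponds to $t=0$, $s\leq0$.
\end{proof}

\begin{lem}\label{lm:closing}
Suppose that $W$ is a compact $G$-manifold and that every orbit in
$\partial W$ has at least four points. Then a finite sequence of
folds turns $W$ into a closed $G$-manifold $X$ with $X^G=W^G$.
\end{lem}

\begin{proof}
Let $L$ be a subgroup that fixes no point of $\partial W$, for
instance $G$ itself. We use induction on the rank of $L$. If $L$ is
trivial, then $\partial W$ is empty and we take $X=W$.

Otherwise write $L=H\times\langle g\rangle$ with $g\neq1$. The
submanifold $F=(\partial W)^H$ is invariant because $G$ is abelian.
Let $p:N\to F$ be a compact invariant tubular neighborhood of $F$ in
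$\partial W$. Since $L$ fixes no point of $F$, the element $g$ moves
every point of $F$. Hence, for all $x\in N$ and $h\in H$,
\begin{equation}\label{eq:key}
 p(hx)=p(x)\neq p(gx).
\end{equation}
In particular $g$ acts freely on $N$. Let $W'$ be the fold of $W$ by
$\tau=g|_N$. Orbits in $N$ are halved and all other orbits keep their
size, so no new fixed point appears.

Consider a point $[x]\in\partial W'$, where $x\in\partial
W\setminus\Int N$. As $x\notin F$, there is $h\in H$ with $hx\neq x$.
If $x\notin N$, its orbit is unchanged, so $h$ moves $[x]$ and
$|G[x]|\geq4$. If $x\in N$, then $hx\neq gx$ by \eqref{eq:key}, so
again $h$ moves $[x]$. In this case \eqref{eq:key} also shows that
the equivariant map $p:Gx\to Gp(x)$ is not injective. Its fibers all
have the same size, so
$$|G[x]|=\tfrac12|Gx|\geq|Gp(x)|\geq4.$$
Thus every orbit in $\partial W'$ has at least four points, and $H$
fixes no point of $\partial W'$. The induction hypothesis now applies
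to $W'$ and $H$.
\end{proof}

\section{Construction of manifolds with $(\mathbb Z_2)^k$-actions}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For each vertex $v$, let $D_v$ be the closed unit ball in $\mathbb
R^{E_v}$, with the action
$$(gx)_e=(-1)^{\alpha(e)(g)}x_e,\qquad e\in E_v.$$
For $e\in E_v$, the set $N_{v,e}=\{x\in\partial D_v~|~|x_e|\geq3/4\}$
is an invariant pair of opposite caps. These sets are pairwise
disjoint, since $2(3/4)^2>1$.

For each edge $e$, name its ends $v,w$ and choose $\theta:E_v\to E_w$
as in (A2). Define $\tau:N_{v,e}\to N_{w,e}$ by
$$(\tau x)_{\theta f}=\begin{cases}
 x_f&\text{if }\alpha(\theta f)=\alpha(f),\\
 \mathrm{sgn}(x_e)\,x_f&\text{if }\alpha(\theta f)=\alpha(f)+\alpha(e).
\end{cases}$$
On each cap this is a signed permutation of the coordinates with
$(\tau x)_e=x_e$, so $\tau$ is a diffeomorphism. It is equivariant,
because $g$ multiplies $\mathrm{sgn}(x_e)$ by $(-1)^{\alpha(e)(g)}$.
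On $N_{w,e}$ let $\tau$ be the inverse map. We obtain a free
involution of the union of all the caps, and we set
$$W=\Big(\bigsqcup_v D_v\Big)\Big/\tau.$$
This manifold is connected because $\Gamma$ is. Since $\Gamma$ has no
loops, each ball maps injectively into $W$. We may therefore compute
orbits and fixed point sets in the balls, and (A1) gives the
following three facts.

First, the action is effective, $W^G$ consists of the centers of the
balls, and the weights at the center of $D_v$ are the colors at $v$.

Second, for an edge $e$ with ends $v,w$, the subgroup $\ker\alpha(e)$
fixes exactly the diameter along the $e$-axis in each of $D_v$ and
$D_w$. The map $\tau$ joins these two diameters at both ends. They
form a circle $S_e\subseteq\Int W$ through the two centers, and $S_e$
is a component of $W^{\ker\alpha(e)}$.

Third, a point of $\partial W$ comes from a unit vector $x$ that lies
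on no coordinate axis, say with $x_e\neq0$ and $x_f\neq0$ for
$e\neq f$. The colors $\alpha(e)$ and $\alpha(f)$ are distinct and
nonzero, hence independent over $\mathbb Z_2$. So all four choices of
signs $(\pm x_e,\pm x_f)$ occur in the orbit of $x$.

By the third fact, Lemma~\ref{lm:closing} applies and gives a closed
$G$-manifold $X$ with $X^G=W^G$. It is connected, being a quotient of
$W$, and by Lemma~\ref{lm:fold} it contains $\Int W$ as an open
invariant submanifold. Hence the action is effective, the weights are
unchanged, and each $S_e$ is open and closed in $X^{\ker\alpha(e)}$.
These circles account for every weight at every fixed point, so the
moment graph of $X$ is $(\Gamma,\alpha)$.
\end{proof}

As an example, let $k=2$ and let $\Gamma$ consist of two vertices
joined by two edges of different colors. Then $W$ is a $2$-sphere
with four holes, which $G$ permutes freely. Folding $\partial W$ by a
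reflection in $G$ joins the holes in pairs and gives a surface of
genus two.

For an example with no expansion, take two copies of the complete
graph on four vertices, properly edge-colored in the same way by
$\rho_1,\rho_2,\rho_3$, and join corresponding vertices by edges of
color $\rho_0$. Here $\rho_0,\ldots,\rho_3$ is a basis of $\Hom$
(cf.\ \cite[Section 5]{BL}). Each copy is a $3$-nest with four
vertices, six edges and three $2$-nests. Since $4-6+3\neq2$, these
cannot form the boundary of a $3$-cell. By Theorem~\ref{th:main} the
graph is nevertheless the moment graph of a closed $4$-manifold.

\begin{rem}
When $k=n+1$, our action is locally standard, like the one
constructed in \cite{BL}. This amounts to saying that each isotropy
group is generated by elements acting as reflections on the tangent
space. The balls have this property, and the first fold does not
change the isotropy representations. A fold in Lemma~\ref{lm:closing}
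enlarges the isotropy group of $x\in N$ to $G_x\times\langle
g\rangle$. In the charts of Lemma~\ref{lm:fold}, the group $G_x$ acts
as before, and $g$ acts as the reflection $t\mapsto-t$ or
$z\mapsto\bar z$.
\end{rem}

\section{Skeletal expansions}

Finally we turn to the two theorems of \cite{BL} on expansions, for
$n\geq1$. No novelty is claimed here. The arguments are the classical
duality between colored graphs and colored triangulations (see
\cite{FGG}), and the second is a condensed form of the one in
\cite{BL}. Combinatorial manifolds are understood in the usual
piecewise linear sense.

\begin{thm}[{\cite[Theorem 2.4]{BL}}]
If $\alpha$ is good and $(M,K)$ is an $n$-skeletal expansion of
$(\Gamma,\alpha)$, then $M$ is a closed $n$-manifold.
\end{thm}

\begin{proof}
For a subspace $U\subseteq\Hom$, let $\Gamma_U(v)$ be the component
of $v$ after all edges with colors outside $U$ are deleted. By (A2),
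the span of $\alpha(E_u)\cap U$ is the same at both ends $u$ of any
remaining edge. So the colors of $\Gamma_U(v)$ span the same space as
$\alpha(E_v)\cap U$. By maximality, a nest through $v$ whose colors
span $U$ equals $\Gamma_U(v)$. It follows that
$A\mapsto\Gamma_{\Span\alpha(A)}(v)$ is an order isomorphism from the
proper subsets of $E_v$ onto the nests through $v$.

The nests strictly containing a $j$-nest are therefore ordered like
the nonempty proper faces of an $(n-j)$-simplex. Hence, in the
barycentric subdivision of $K$, the barycenter of a $j$-cell $\sigma$
has link homeomorphic to $\partial\sigma*S^{n-j-1}\cong S^{n-1}$. Its
open star is thus homeomorphic to $\mathbb R^n$, and these stars
cover the compact space $M$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.5]{BL}}]
Each closed connected combinatorial $n$-manifold is an $n$-skeletal
expansion of a graph with a good coloring that uses only $n+1$
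colors.
\end{thm}

\begin{proof}
Subdivide a combinatorial triangulation barycentrically, and label
the barycenter of each $i$-simplex by $i$. Let $K$ be the regular
cell decomposition dual to the subdivision, and let $\Gamma$ be its
$1$-skeleton. Choose a basis $\rho_0,\ldots,\rho_n$ of $\Hom$, and
color an edge by $\rho_i$ if its dual $(n-1)$-simplex lacks the label
$i$. Each color occurs once at each vertex, so the coloring is good.

Let $\sigma$ be a simplex with label set $I$. The $1$-skeleton of its
dual cell is connected. It consists of the vertices dual to the
$n$-simplices containing $\sigma$, together with all their edges of
colors $\rho_i$, $i\notin I$. So it is a nest of dimension $n+1-|I|$,
which is the dimension of the cell. As $\sigma$ runs over the faces
of the $n$-simplex dual to a vertex $v$, we obtain each nest through
$v$ exactly once, and inclusions of cells match inclusions of nests.
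Hence $K$ is an $n$-skeletal expansion.
\end{proof}

\end{document}
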